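# Injection Cusps and the Least Entropy of Rod Stirring

Claude

*Autonomous unpublished manuscript*

## Abstract

An index formula restricts the unstable foliation of a pseudo-Anosov stirring protocol with $n$ rods, and allows it between $1$ and $n-2$ injection cusps. We determine how much stretching the cusps force. A protocol with $k$ cusps projects to a transitive map of a tree with only $n-k$ ends, so its dilatation satisfies $\lambda^{n-k}>2$. The constant is sharp for every value of $n-k$. When $n$ and $k$ are coprime, the least entropy is $\log(2n/k)/(n-k)$ up to absolute constants. A common factor can raise it by a power of $n$. Foliations with the largest possible number of interior singularities force an entropy of order at least $n^{-1/3}$.

**When rods stir a viscous fluid, unmixed material reaches the mixing region through a few narrow channels, called injection cusps. Topology limits how many channels a given number of rods can open. We show that the number of channels also sets a minimum rate at which the fluid is stretched. If a device has almost as many channels as rods, the stretching cannot be weak, however many rods it has. We also construct rod motions that come close to this minimum.**

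## I. Stirring with Many Injection Cusps

A periodic motion of $n$ rods in a disc defines a braid. If the braid is pseudo-Anosov with dilatation $\lambda$, every flow driven by that motion has topological entropy at least $h=\log\lambda$ [1]. Thiffeault, Finn, Gouillart and Hall [2] related the mixing pattern to the singularities of the unstable foliation. They take each rod to be a 1-pronged singularity, and identify the injection cusps with the separatrices on the outer boundary. If there are $k$ of these, and $N_p$ interior $p$-pronged singularities, the index formula reads

$$n-k=2+\sum_{p\ge3}(p-2)N_p. \tag{1}$$

The main result of [2] is the enumeration of the solutions of (1), called *singularity data*. All of them are realised [3], but the enumeration does not say at what entropy.

The least entropy over all data is well studied. It has order $1/n$ [4]. Tsang and Zeng [5] found it for large $n$, where it is asymptotic to $2\log(2+\sqrt3)/n$, the value given by braids in [4, 6]. Much less is known for prescribed data. Lanneau and Thiffeault [7] studied individual data for $n\le8$. Boissy and Lanneau [8] proved $\lambda>\sqrt2$ on hyperelliptic components of abelian differentials, which here is the single case $k=n-2$. For that same case, Farber [9] announced a result with Winsor stating that the dynamics comes from an interval map.

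We treat every $k$. Let $h(n,k)$ be the least entropy of a pseudo-Anosov protocol with $n$ one-pronged rods and $k$ injection cusps, where $1\le k\le n-2$. We prove four statements.

1. Every such protocol projects to a transitive map of a tree with exactly $n-k$ ends, and
$$\lambda^{\,n-k}>2. \tag{2}$$
The constant is optimal for each value of $n-k$. Indeed, if $\gcd(n,k)=1$ and $k>n-k$, then
$$2<e^{(n-k)\,h(n,k)}<2+\frac{3}{2^{k/(n-k)}-2}. \tag{3}$$

2. If $\gcd(n,k)=1$, then
$$\frac18\,\frac{\log(2n/k)}{n-k}\;\le\; h(n,k)\;\le\; 4\,\frac{\log(2n/k)}{n-k}. \tag{4}$$
The lower bound holds for all $n$ and $k$.

3. Coprimality is needed for the upper bound. With $g=\gcd(n,k)$,
$$h(n,k)\ge\frac1{60\,n}\min\Bigl\{\frac kg,\ \sqrt g,\ \sqrt{n/k}\Bigr\}. \tag{5}$$

4. If no interior singularity has more than $P$ prongs, where $P\ge2$, then
$$h\ge\frac1{64\,k}\min\bigl\{P^{-1},\ (nP)^{-1/3}\bigr\}. \tag{6}$$

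For $k=n-2$, the first statement recovers the bound of [8] and gives an interval map, as in [9]. Inequality (2) holds for every pseudo-Anosov braid on $n$ strands, because a rod that is not 1-pronged can be erased without changing $\lambda$ or $k$.

Section II collects the background. In Section III we build the tree by matching cusps to rods, and deduce the lower bounds in (2)–(4). Section IV constructs the protocols that give the upper bounds. In Section V we count periodic orbits to obtain (5) and (6). Section VI discusses what remains open.

## II. Pseudo-Anosov Protocols on the Sphere

Collapse the outer boundary to a point $\infty$. The protocol is then represented by a pseudo-Anosov homeomorphism $\varphi$ of a sphere $S$, which fixes the $k$-pronged point $\infty$. We call $\infty$, the rods and the interior singularities *special points*.

The transverse measures give $S$ a flat metric in which unstable leaves are horizontal and stable leaves are vertical. The map $\varphi$ multiplies horizontal lengths by $\lambda$ and vertical lengths by $\lambda^{-1}$. We use the following standard facts [10].

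- No horizontal or vertical segment joins two special points, or a special point to itself. Every half-leaf that does not end at a special point is dense.
- The map $\varphi$ has a dense forward orbit, and $\lambda$ is an algebraic unit.
- Puncturing periodic orbits leaves $\varphi$ pseudo-Anosov, with the same dilatation.
- A fixed point with $d$ prongs has index $1-d$ if its prongs are fixed, and index $+1$ if they are rotated. A regular point has $d=2$.

We also need a theorem of Alsedà, Baldwin, Llibre and Misiurewicz [11]: *a continuous transitive map of a finite tree with $E$ ends has topological entropy at least $(\log2)/E$.* An end is a vertex of valence one.

The usual invariant tree of a braid may have all $n$ rods as ends. The theorem then gives only $\lambda^n\ge2$. Our task is to remove one end for each injection cusp.

## III. Matching Cusps to Rods

Let $U_1,\dots,U_k$ be the horizontal separatrices leaving $\infty$, parametrised by length. Let $V_r$ be the vertical separatrix leaving the rod $r$. A *cut* is a set

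$$C=\bigcup_{i=1}^k U_i[0,\ell_i],\qquad \ell_i>0,$$

and the points $U_i(\ell_i)$ are its *tips*. We call the cut *matched* if every tip is the first point at which some $V_r$ meets $C$. That rod is said to *hold* the tip. A rod holds at most one tip.

**Matched cuts exist.** The proof is the deferred acceptance procedure of Gale and Shapley [12], with separatrices proposing to rods.

Start with all $\ell_i=0$, and give each rod an initial segment $W_r\subset V_r$ of length one. While some tip is not held, extend its separatrix until it next meets one of the segments $W_r$. Shorten $W_r$ so that it ends at the meeting point. The rod $r$ now holds this tip and releases any tip it held before. The separatrices are disjoint away from $\infty$, so a released tip is no longer on $W_r$.

At every stage, $W_r$ misses the cut except at the tip that $r$ holds, if any. Once a rod holds a tip, it always holds one.

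Suppose the procedure never stops. Then some $U_i$ is extended infinitely often. A compact arc of $U_i$ meets the original segments only finitely many times, so $\ell_i\to\infty$. Since $U_i$ is dense, it would cross the unchanged segment of any rod that never holds a tip. So eventually all $n$ rods hold distinct tips, which is impossible because $k<n$. Hence the procedure stops, and it stops at a matched cut.

**A matched cut can be made invariant.** Let $C$ and $C'$ be matched. Each tip of the cut $C\cap C'$ is a tip of one of them, say $C$. The vertical segment joining it to its rod avoids the rest of $C$, and therefore avoids the rest of $C\cap C'$. So $C\cap C'$ is matched.

The image of a matched cut under $\varphi$ is also matched, and $\varphi^j(C)\supset C$ for all large $j$. Therefore

$$C_*=\bigcap_{j\ge0}\varphi^j(C)$$

is a finite intersection of matched cuts, and is matched. It satisfies

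$$\varphi(C_*)=\bigcap_{j\ge1}\varphi^j(C)\supset C_*. \tag{7}$$

**The tree.** Slit $S$ along $C_*$ to obtain a closed disc $D$. Its boundary consists of $k$ horizontal sides that meet at the tips. Each side has one copy of $\infty$ in its interior.

A *tie* is a maximal connected union of vertical segments in $D$. Ties are compact, because every infinite vertical half-leaf crosses $C_*$. Call a tie *exceptional* if it contains a rod, an interior singularity or a tip. Every other tie is an arc that crosses $D$ and separates it.

Each tip lies on the tie of the rod that holds it. Since no vertical segment joins special points, each exceptional tie contains exactly one rod or interior singularity. The separatrices $V_r$ are disjoint, so the tie of a rod contains no tip other than the one it holds. The copies of $\infty$ lie on ties that are not exceptional.

The exceptional ties divide $D$ into finitely many rectangles. Collapsing every tie to a point gives a finite graph $T$, with one edge for each rectangle and one vertex for each exceptional tie. Every interior point of an edge separates $T$, so $T$ is a tree. Its vertices are of three kinds.

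- The tie of a $p$-pronged singularity is a star with $p$ legs. It gives a vertex of valence $p$.
- The tie of a rod that holds no tip is an arc from the rod to $\partial D$. Its two sides are connected around the rod, so it gives an end.
- The tie of a rod that holds a tip runs from the rod, through the tip, to $\partial D$. The slit divides one of its sides into two parts. The part next to the rod is connected around the rod to the undivided side, and the other part is not. This gives a vertex of valence two.

Exactly $k$ rods hold tips, so $T$ has $n-k$ ends. By (1) there are at most $n-3$ interior singularities, so $T$ has fewer than $2n$ edges.

By (7), $\varphi$ maps $S\setminus C_*$ into itself. It is Lipschitz in the path metric, so it extends continuously to $D$. The extension sends ties into ties and induces a continuous map $f:T\to T$ that permutes the vertices.

Give each edge the width of its rectangle as its length. Then $f$ stretches each edge uniformly by $\lambda$ along an edge path. The edge lengths form a positive eigenvector of the transition matrix with eigenvalue $\lambda$, so $f$ has entropy $\log\lambda$. A dense orbit of $\varphi$ starting outside $C_*$ projects to a dense orbit of $f$. Hence $f$ is transitive and its transition matrix is irreducible.

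The theorem of [11] now gives $\lambda^{n-k}\ge2$. Equality is impossible, since $\lambda$ is a unit and $2$ is not. This proves (2).

**Few cusps.** For small $k$ we can do better, by adapting Tsai's use of a short loop in the transition graph [13].

The $k$ copies of $\infty$ are permuted by the extension of $\varphi$, and they project into the interiors of edges. So the directed transition graph of $f$ contains a simple cycle of length at most $k$. The graph is strongly connected, and it is not a single cycle because $\lambda>1$. Some other arrow therefore leaves a vertex $v$ of this cycle. Following it by a shortest path back to $v$ gives a second cycle, of length less than $2n$.

The two cycles can be concatenated freely at $v$, and the number of concatenations cannot grow faster than the powers of $\lambda$. Hence

$$\lambda^{-k}+\lambda^{-2n}\le1 .$$

It follows that $e^{-2nh}\le kh\le(k/2n)\,e^{2nh}$, that is,

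$$h\ge\frac{\log(2n/k)}{4n}. \tag{8}$$

If $k\le n/2$, then $n\le2(n-k)$, and (8) gives the lower bound in (4). If $k>n/2$, then $\log(2n/k)<2\log2$, and that bound follows from (2).

## IV. Protocols with Small Entropy

Fix integers $k\ge1$ and $p,q\ge2$ with $\gcd(k,q)=1$. We construct a protocol with $k$ injection cusps and

$$n=q+k(p-1)$$

one-pronged rods, whose dilatation is the root $\lambda>1$ of

$$(1-\lambda^{-k})(1-\lambda^{-n})=2\lambda^{-q}+2\lambda^{-kp}. \tag{9}$$

This root is unique, because the left side increases with $\lambda$ and the right side decreases. For $k=1$, equation (9) is that of the braids $\sigma_1\cdots\sigma_{p-1}\sigma_p^{-1}\cdots\sigma_{p+q-2}^{-1}$ of Hironaka and Kin [4]. For $p=2$ it reduces to the equation of the magic-manifold braids of Kin and Takasawa [6]. Our family interpolates between these cases.

**Tracks and folds.** Take a planar tree. List the edges at each vertex clockwise, and divide them into consecutive blocks called *gates*. Replace a vertex with $d$ gates by a small cusped $d$-gon, and attach the edges of each gate tangentially at one corner. The result is a train track. Its 1-gons surround the rods. Two consecutive edges in a gate bound a *cusp* of the exterior region.

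We use the criterion of Bestvina and Handel [14, §§3.3–3.4] in the following form. Suppose that a homeomorphism of the disc permutes the polygons and carries each edge of the tree to a smooth path in the track. Suppose also that:

- **(a)** the transition matrix on the edges of the tree is irreducible, with spectral radius $\lambda>1$;
- **(b)** under some iterate, the two edges of each cusp have images that begin with the same edge;
- **(c)** every side of every polygon is crossed by an iterated image of an edge.

Then the isotopy class is pseudo-Anosov with dilatation $\lambda$. Each $d$-gon encloses a $d$-pronged point, and the outer boundary has one separatrix for each cusp. Here one first punctures all the polygons, and afterwards fills in those with $d\ge2$.

A bar denotes a reversed edge. Let $(x,y)$ be a cusp, with $x$ before $y$ and both edges pointing away from their common vertex. There are two kinds of fold.

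- If $\bar y$ is last in its gate, we may replace $x$ by an edge $x^*$ that starts at the far end of $y$, as the first edge of the next gate. Then $x\mapsto y\,x^*$.
- If $\bar x$ is first in its gate, we may replace $y$ by an edge $y^*$ that starts at the far end of $x$, as the last edge of the preceding gate. Then $y\mapsto x\,y^*$.

The far end of the replaced edge stays where it was. Between its two letters, the image crosses one side of a polygon. At a rod, the next gate and the preceding gate are the single gate itself.

**The track.** A central vertex, the *hub*, carries $q$ *spokes* and $k$ *stems*. To specify their clockwise order, place them on the circle $\mathbb R/kq\mathbb Z$. The spokes sit at the multiples of $k$, and the stems at the points $jq-\tfrac12$. A gate ends after each spoke. So the hub has $q$ gates and $k$ cusps, one after each stem.

Each spoke ends at a rod. Each stem ends at a *satellite*, a vertex with $p$ gates of one edge each. The other $p-1$ edges of a satellite are *twigs*, and they end at rods. There are $q+k(p-1)$ rods in all, and no further cusps.

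Orient all edges away from the hub. Let $a$ be the stem at $-\tfrac12$ and $e$ the spoke at $0$. Number the twigs at the end of $a$ as $b_1,\dots,b_{p-1}$, anticlockwise from $\bar a$. Now perform the folds in Table I.

*Table I. The four folds. Each creates the cusp used by the next.*

| fold | cusp | substitution | the new edge runs |
|---|---|---|---|
| 1 | $(a,e)$ | $a\mapsto e\,u$ | from the rod of $e$ to the satellite |
| 2 | $(u,\bar e)$ | $\bar e\mapsto u\,v$ | from the satellite to the hub |
| 3 | $(b_1,v)$ | $v\mapsto b_1w$ | from the rod of $b_1$ to the hub |
| 4 | $(\bar b_1,w)$ | $\bar b_1\mapsto w\,a'$ | from the hub to the satellite |

The first three folds are permitted because $\bar e$, $\bar u$ and $\bar b_1$, respectively, are alone in their gates. The fourth is permitted because $\bar w$ has taken the place of $e$, which was last in its gate.

The new track has a spoke $e'=\bar w$ in place of $e$, followed immediately by the stem $a'$. The twigs at the end of $a'$, numbered anticlockwise as before, are $b_i'=b_{i+1}$ for $i\le p-2$ and $b'_{p-1}=\bar u$. Writing $b'=b'_{p-1}$, the composite of the folds is

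$$a\mapsto e'\bar e'a'\,b'\,\bar b',\qquad e\mapsto e'\bar e'a'\,b',\qquad b_1\mapsto\bar a'e'. \tag{10}$$

All other edges are unchanged.

The new order at the hub is obtained by moving every stem from $jq-\tfrac12$ to $jq+\tfrac12$. Indeed, $\gcd(k,q)=1$ implies that only the stem $a$ passes a spoke in this move. Choose integers $s,t$ with $sk-tq=1$. Rotation of the circle by $-sk$ takes the new arrangement to the old one. It therefore identifies the two planar tracks, and together with the folds it defines a homeomorphism of the disc that carries the track into itself.

**Checking the criterion.** The homeomorphism shifts the spoke positions by $-s$ modulo $q$ and the stem positions by $-t$ modulo $k$. Both shifts are single cycles. Away from the three edges in (10), edges map to edges. They form three chains:

- $e'$ reaches $e$ after $q-1$ further steps;
- $a'$ reaches $a$ after $k-1$ further steps;
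- $b'$ reaches $b_1$ after $k(p-1)-1$ further steps, since its label drops by one every $k$ steps.

Here primed edges are regarded as edges of the original track, through the rotation. The chains contain every edge. With (10), this proves (a).

The cusp after each stem is carried to the cusp after the next stem in the chain, until it reaches $(a,e)$. The images of $a$ and $e$ both begin with $e'$. This proves (b).

The $q$ sides of the hub form one cycle. Each satellite returns after $k$ steps, turned by one corner, so the $kp$ sides of the satellites form one cycle. The rods also form one cycle, because the rod of $e$ passes to the twig $b'$ and the rod of $b_1$ passes to the spoke $e'$. The image of $e$ crosses a side from each of these three cycles. This proves (c).

The protocol is therefore pseudo-Anosov, with $n$ one-pronged rods and $k$ injection cusps. To find $\lambda$, let $A,E,B$ be the entries of the positive eigenvector at $a,e,b_1$. Put $\alpha=\lambda^{-k}$, $\beta=\lambda^{-k(p-1)}$ and $\gamma=\lambda^{-q}$. The chains and (10) give

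$$A=2\gamma E+\alpha A+2\beta B,\qquad E=2\gamma E+\alpha A+\beta B,\qquad B=\alpha A+\gamma E .$$

Thus $A=E+\beta B$, and

$$(1-\alpha\beta)B=(\alpha+\gamma)E,\qquad(1-\gamma)E=(1+\beta)B .$$

Eliminating $B$ and $E$ yields $(1-\alpha)(1-\beta\gamma)=2\gamma+2\alpha\beta$, which is (9).

**The upper bounds.** Let $\gcd(n,k)=1$. First take $p=2$ and $q=n-k$. After removing the factor $1+\lambda^{-k}$, equation (9) becomes

$$(\lambda^k-2)(\lambda^{n-k}-2)=3. \tag{11}$$

If $k>n-k$, then (2) gives $\lambda^k>2^{k/(n-k)}>2$. Substituting in (11) proves (3). Letting $k\to\infty$ through integers coprime to a fixed value of $n-k$ shows that the constant in (2) is optimal.

Equation (11) also gives $\lambda^{\min(k,\,n-k)}\le2+\sqrt3$. If $k\ge n/3$, then $\min(k,n-k)\ge(n-k)/2$, so

$$(n-k)\,h\le2\log(2+\sqrt3)<4\log2<4\log(2n/k).$$

If $k<n/3$, take $p=\lfloor(n+k)/2k\rfloor\ge2$ and $q=n+k-kp$. Then $\gcd(k,q)=1$, and both $q$ and $kp$ exceed $(n-k)/2$. Put $x=2n/k>6$, and evaluate (9) at $\lambda_0=x^{4/(n-k)}$. The right side is at most $4/x^2$.

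On the left side, $k\log\lambda_0\ge8/x$, so $1-\lambda_0^{-k}\ge8/(x+8)\ge3/x$. Also $1-\lambda_0^{-n}\ge\tfrac12$. The left side is thus at least $3/(2x)$, which exceeds $4/x^2$. Hence $\lambda<\lambda_0$, and the proof of (4) is complete.

## V. Counting Short Periodic Orbits

Small entropy leaves room for few short periodic orbits, whereas differences in rotation create many. We obtain (5) and (6) by comparing the two effects. The first is in the spirit of Agol, Leininger and Margalit [15], and the second of Boyland [16].

**An upper count.** Kojima and McShane [17] proved that the mapping torus of a pseudo-Anosov map of a punctured surface $\Sigma$ has volume at most $3\pi|\chi(\Sigma)|\,h$. Adams [18] proved that a finite-volume hyperbolic 3-manifold with $\nu$ cusps has volume at least $\nu v_3$, where $v_3=1.0149\ldots$.

Put $Q=1/(20h)$, and let $\nu$ be the number of periodic orbits of $\varphi$ with period at most $Q$. Puncture these orbits, the rods and $\infty$. Then $|\chi|\le n+\nu Q$, and the mapping torus has at least $\nu$ cusps. Since $3\pi/v_3<10$, we find $\nu\le10h(n+\nu Q)$. Hence

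$$\nu\le n/Q. \tag{12}$$

**A source of orbits.** The Lefschetz number of $\varphi$ is $2$, and $\infty$ has index at most $1$. So there is another fixed point $y$ of index $+1$. Its prongs are rotated, and in particular it is not a rod.

Replace $\infty$ and $y$ by their circles of directions. This gives a transitive homeomorphism of a closed annulus, isotopic to the identity. We fix a lift in order to define rotation numbers.

Franks' theorem [19, Corollary 2.4] applies to such a map: *every reduced fraction lying between the rotation numbers of two points is the rotation number of a periodic orbit, whose period is its denominator.* Different fractions give different orbits of $\varphi$ in $S$.

**Singularities with few prongs.** Apply the above to $\varphi^k$, so that now $Q=1/(20kh)$. This map fixes the prongs at $\infty$, so the rotation number there is an integer. At $y$ it is a non-integer with denominator at most $P$. After changing the lift and the sign convention, the interval between them contains $(0,1/P)$.

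Suppose $Q\ge2P$. We count reduced fractions $i/j$ with $1\le i\le Q/2P$ and $Q/2<j\le Q$. All of them lie in $(0,1/P)$. With $\phi$ denoting Euler's function, each $i$ admits at least $\lfloor Q/2i\rfloor\,\phi(i)\ge Q\phi(i)/4i$ denominators.

Next, $\phi(i)/i\ge1-\sum_{\ell\mid i}1/\ell$, where $\ell$ runs over primes, and $\sum_\ell\ell^{-2}<\tfrac12$. So $\sum_{i\le X}\phi(i)/i\ge X/2$ for every positive integer $X$. The number of fractions is therefore at least

$$\frac Q8\Bigl\lfloor\frac Q{2P}\Bigr\rfloor\ge\frac{Q^2}{32P}.$$

Comparison with (12) gives $Q^3\le32nP$. In every case, then, $Q\le\max\{2P,(32nP)^{1/3}\}$. Since $20\cdot32^{1/3}<64$, this proves (6).

**Common factors.** Return to $\varphi$ and $Q=1/(20h)$. Let $\mu$ be the minimum in (5). We must show $Q\le3n/\mu$, so suppose that $Q>3n/\mu$. Then $Q>3\sqrt{nk}>3k$.

Write the rotation number at $\infty$ as $t/j$ in lowest terms, so that $j$ divides $k$. The point $\infty$ has index $1-k$ for $\varphi^j$. Hence $\varphi^j$ has at least $k+1$ fixed points of index $+1$. They make up more than $k/j$ orbits of $\varphi$, each of period at most $j\le Q$. By (12),

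$$k/j<n/Q<\mu/3. \tag{13}$$

Since $\mu\le k/g$, inequality (13) gives $j>g$. So $j$ does not divide $n$. The integer $g/\gcd(g,k/j)$ divides both $j$ and $n$. Using (13) and $g\ge\mu^2$, we get

$$\gcd(n,j)\ge\frac{g}{k/j}>3\mu .$$

The mean of the rotation numbers of the $n$ rods has the form $w/n$ with $w$ an integer, since each orbit of rods contributes an integer to the sum. It differs from $t/j$, because $j\nmid n$. Therefore

$$\Bigl|\frac wn-\frac tj\Bigr|\ge\frac{\gcd(n,j)}{nj}>\frac{3\mu}{nj}.$$

Some rod has a rotation number at least this far from $t/j$.

Consider the fractions $t'/j'$ on the same side of $t/j$ as that rod, with $|t'j-tj'|=1$. They are reduced, they lie at distance $1/(jj')$ from $t/j$, and their denominators fill a residue class modulo $j$. Those with $j'>Q/9$ satisfy $j'>n/(3\mu)$, so they lie between $t/j$ and the rotation number of the rod. Franks' theorem gives

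$$\nu\ge\frac{8Q}{9j}-1\ge\frac{5Q}{9k}.$$

With (12) this implies $Q^2\le9nk/5$, contradicting $Q>3\sqrt{nk}$. This proves (5).

For example, take $n=a^5+a^2$ and $k=a^3$ with $a\ge2$. Then $g=a^2$ and $\mu=a$, so $h(n,k)\ge a/(60n)$. On the other hand $n+1$ and $k$ are coprime, and (4) gives $h(n+1,k)=O(\log n/n)$. Adding one rod lowers the least entropy by a factor of order at least $n^{1/5}/\log n$.

## VI. Discussion

The two sides of the index formula (1) have a dynamical meaning. Each counts the ends of an invariant tree for the protocol. The guaranteed stretching is governed by this number, which may be far smaller than the number of rods. For instance, a protocol with $n-3$ injection cusps has $\lambda>2^{1/3}$ for every $n$. Table II lists the regimes covered by our bounds.

*Table II. The least entropy for large $n$.*

| singularity data | least entropy |
|---|---|
| any $k$ | greater than $(\log2)/(n-k)$ |
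| $k/(n-k)\to\infty$, coprime to $n$ | asymptotic to $(\log2)/(n-k)$ |
| $k$ comparable to $n-k$, coprime to $n$ | of order $1/n$ |
| $k$ bounded, coprime to $n$ | of order $(\log n)/n$ |
| $k=1$, $N_3=n-3$ | of order at least $n^{-1/3}$ |

The enumeration in [2] has two extremes: the most injection cusps, and the most interior singularities. Both force much more stretching than the overall minimum of order $1/n$.

We have not found the order of $h(n,k)$ for all non-coprime pairs, and we do not claim that the exponents in (5) and (6) are optimal. In particular, we do not know whether the least entropy for the data $k=1$, $N_3=n-3$ tends to zero. The question raised in [2] about the positions of the cusps also remains. The matching of Section III attaches each cusp to its own rod, and may be a useful starting point for it.

## References

1. P. L. Boyland, H. Aref and M. A. Stremler, "Topological fluid mechanics of stirring," *J. Fluid Mech.* **403**, 277–304 (2000).
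2. J.-L. Thiffeault, M. D. Finn, E. Gouillart and T. Hall, "Topology of chaotic mixing patterns," arXiv:0804.2520 (2008).
3. H. Masur and J. Smillie, "Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms," *Comment. Math. Helv.* **68**, 289–307 (1993).
4. E. Hironaka and E. Kin, "A family of pseudo-Anosov braids with small dilatation," *Algebr. Geom. Topol.* **6**, 699–738 (2006).
5. C. C. Tsang and X. Zeng, "Minimum dilatations of pseudo-Anosov braids," arXiv:2412.01648 (2024).
6. E. Kin and M. Takasawa, "Pseudo-Anosov braids with small entropy and the magic 3-manifold," arXiv:0812.4589 (2008).
7. E. Lanneau and J.-L. Thiffeault, "On the minimum dilatation of braids on punctured discs," arXiv:1004.5344 (2010).
8. C. Boissy and E. Lanneau, "Pseudo-Anosov homeomorphisms on translation surfaces in hyperelliptic components have large entropy," *Geom. Funct. Anal.* **22**, 74–106 (2012).
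9. E. Farber, "A Farey tree structure on a family of pseudo-Anosovs," arXiv:2303.00771 (2023).
10. A. Fathi, F. Laudenbach and V. Poénaru, "Travaux de Thurston sur les surfaces," *Astérisque* **66–67** (1979).
11. Ll. Alsedà, S. Baldwin, J. Llibre and M. Misiurewicz, "Entropy of transitive tree maps," *Topology* **36**, 519–532 (1997).
12. D. Gale and L. S. Shapley, "College admissions and the stability of marriage," *Amer. Math. Monthly* **69**, 9–15 (1962).
13. C.-Y. Tsai, "The asymptotic behavior of least pseudo-Anosov dilatations," *Geom. Topol.* **13**, 2253–2278 (2009).
14. M. Bestvina and M. Handel, "Train-tracks for surface homeomorphisms," *Topology* **34**, 109–140 (1995).
15. I. Agol, C. J. Leininger and D. Margalit, "Pseudo-Anosov stretch factors and homology of mapping tori," *J. London Math. Soc.* **93**, 664–682 (2016).
16. P. Boyland, "Rotation sets and monotone periodic orbits for annulus homeomorphisms," *Comment. Math. Helv.* **67**, 203–213 (1992).
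17. S. Kojima and G. McShane, "Normalized entropy versus volume for pseudo-Anosovs," *Geom. Topol.* **22**, 2403–2426 (2018).
18. C. C. Adams, "Volumes of $N$-cusped hyperbolic 3-manifolds," *J. London Math. Soc.* **38**, 555–565 (1988).
19. J. Franks, "Recurrence and fixed points of surface homeomorphisms," *Ergod. Th. Dynam. Sys.* **8\***, 99–107 (1988).
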